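\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem*{problem*}{Problem}

\newcommand\RR{\mathbb{R}}
\newcommand\complex{\mathcal{K}}

\title{A short proof of optimal topological simplification\\ on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bauer, Lange, and Wardetzky that all critical points of persistence at most $2\delta$ can be removed from a discrete function on a surface by changing its values by at most $\delta$. We cancel these critical points in the gradient vector field alone and show that no path of the resulting field ascends by more than $2\delta$. For this it is enough to look at the first and the last arrow of a shortest counterexample. The simplified function is then given by a single formula.
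\end{abstract}

\section{Introduction}

A function obtained from measurements tends to have far more critical points than the quantity it describes. When the measuring error is at most $\delta$, one would like to discard as many of them as such an error can account for. Bauer, Lange, and Wardetzky~\cite{BLW} studied this task in the following form.

\begin{problem*}[Topological simplification]
Among the functions on a surface that lie within distance $\delta\geq0$ of a given function $f$ in the supremum norm, find one with the fewest critical points.
\end{problem*}

Functions and critical points are understood in the sense of discrete Morse theory, recalled in Section~\ref{sec:morse}. The stability theorem of persistent homology~\cite{CEH} limits what can be achieved.

\begin{proposition*}[Stability bound]
If $f$ has $N$ critical points of persistence $>2\delta$, then every function within distance $\delta$ of $f$ has at least $N$ critical points.
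\end{proposition*}

The main result of~\cite{BLW} solves the problem by attaining this bound.

\begin{theorem*}[Tightness of the stability bound~\cite{BLW}]
On a surface, some function within distance $\delta$ of $f$ has exactly $N$ critical points.
\end{theorem*}

The purpose of this article is to give a simpler proof; the precise statement is Theorem~\ref{thm:main}. The function may be degenerate, and the surface may be non-orientable and may have boundary. We rely on three standard facts, all of which also enter the original proof: Forman's cancellation theorem, the elder rule for connected components, and the description of the remaining persistence pairs by the dual graph. No result of~\cite{BLW} is used.

\subsection{Overview}

A gradient vector field turns the cells of the surface into an acyclic directed graph. A function is consistent with the field if it never increases along an arrow. The proof has three steps.

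\paragraph{Canceling inside basins}
Call a persistence pair \emph{short} if its persistence is at most $2\delta$. Each pair has a \emph{basin}, the component of a sublevel or superlevel set that is merged into an older one at the saddle of the pair. We cancel each short pair by reversing a path through its basin (Section~\ref{sec:cancel}). All we need to remember about this process is that every reversed arrow lies in the basin of a short pair or joins that basin to its saddle.

\paragraph{Bounding the ascent of a path}
Suppose that $f$ increases by more than $2\delta$ along some path of the new field. A shortest such path begins at its lowest cell and ends at its highest cell, so its first and last arrows have been reversed. Either the basin of the last arrow or the basin of the first arrow then contains the whole path, except possibly for the saddle. This is impossible, because the values of $f$ on a basin and its saddle vary by at most $2\delta$ (Section~\ref{sec:ascent}). This argument is the new ingredient.

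\paragraph{Reading off the function}
Assign to each cell the largest value of $f$ that can be reached from it, minus $\delta$. This function is consistent with the new field, and by the previous step it is within $\delta$ of $f$ (Section~\ref{sec:function}).

\subsection{Related work}

Persistence was introduced by Edelsbrunner, Letscher, and Zomorodian~\cite{ELZ}. Edelsbrunner, Morozov, and Pascucci~\cite{EMP} and Attali et al.~\cite{Attali} remove the pairs of persistence at most $\delta$ from a function on a surface with error $\delta$, keeping the rest of the persistence diagram fixed. The latter work treats minima and maxima separately, on spanning trees of the primal and the dual graph.

The optimal threshold $2\delta$ is due to Bauer, Lange, and Wardetzky~\cite{BLW} (see also~\cite{Thesis}), and theirs is the only earlier proof we know. They modify the function after every cancellation by inserting a plateau. To show that the errors do not accumulate, they determine how a path reversal changes the partial order induced by the field, and they maintain an invariant comparing each intermediate partial order with the initial total order. This takes an induction with three cases, according to the dimensions of two interacting pairs~\cite[Section~4]{BLW}. Here Lemma~\ref{lem:ascent} replaces the intermediate functions, the invariant, and the induction.

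Two of our constructions come from~\cite{BLW}. The simplified vector field is theirs, and Section~\ref{sec:cancel} is a condensed form of their cancellation argument, which has a precursor in~\cite{EHZ}. The formula for the simplified function is the one computed by their linear-time algorithm~\cite[Section~5.4]{BLW}, and is familiar from isotonic approximation in the supremum norm~\cite{Ubhaya}. They deduce its correctness from their main theorem, whereas we verify it directly and obtain the theorem as a consequence.

Among later works, Dey, Wang, and Wang~\cite{DWW} use the results of~\cite{Attali,BLW} on vertex--edge pairs for graph reconstruction. De Jong van Lier, Graiff Zurita, and Kaji~\cite{Kaji} use a hierarchy of basins to filter signals given on vertices only, a setting in which exact simplification can be impossible. Le\'skiewicz et al.~\cite{Forbidden} give a criterion for removing a single pair in any dimension while preserving the other critical values.

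\section{Discrete Morse theory}\label{sec:morse}

A \emph{combinatorial surface} is a finite regular CW complex $\complex$ whose underlying space is a 2-manifold, possibly with boundary. We write $K$ for its set of cells. A \emph{facet} of a cell is a face of codimension one, and two cells are \emph{adjacent} if one is a facet of the other. Every edge has two distinct vertices. On a closed surface, every edge is also a facet of exactly two 2-cells, its \emph{sides}.

\subsection{Vector fields and paths}

We use Chari's description~\cite{Chari} of Forman's gradient vector fields~\cite{Forman}.

\begin{definition*}[gradient vector field, critical cell]
A \emph{discrete vector field} $W$ is a set of disjoint pairs $(\alpha,\beta)$ of cells, with $\alpha$ a facet of $\beta$. Cells in no pair are \emph{critical}. The \emph{Hasse diagram} $H_W$ is the directed graph on $K$ that has, for each facet $\alpha$ of each cell $\beta$, the arrow $\alpha\to\beta$ if $(\alpha,\beta)\in W$ and the arrow $\beta\to\alpha$ otherwise. If $H_W$ is acyclic, then $W$ is a \emph{gradient vector field}.
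\end{definition*}

Paths in $H_W$ are always directed and may consist of a single cell.

\begin{theorem}[Forman~\cite{Forman}]\label{thm:forman}
Let $\sigma,\tau$ be critical cells of a gradient vector field $W$ with $\dim\tau=\dim\sigma+1$. Suppose that $H_W$ has exactly one path from $\tau$ to $\sigma$ through cells of these two dimensions. Reversing the arrows of this path yields the Hasse diagram of a gradient vector field whose critical cells are those of $W$ other than $\sigma$ and $\tau$.
\end{theorem}

We call an arrow \emph{primal} if it joins a vertex and an edge, and \emph{dual} if it joins an edge and a 2-cell.

\begin{lemma}\label{lem:paths}
Let $W$ be a gradient vector field on a closed surface.
\begin{compactenum}[(i)]
\item Among the paths starting at a given vertex there is a unique maximal one. Its arrows are primal, and it ends at a critical vertex.
\item Among the paths ending at a given 2-cell there is a unique maximal one. Its arrows are dual, and it starts at a critical 2-cell.
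\end{compactenum}
\end{lemma}

\begin{proof}
No arrow leaves a critical vertex. If $v$ is a vertex and $(v,e)\in W$, the only arrow leaving $v$ goes to $e$, and the only arrow leaving $e$ goes to its other vertex. Likewise, no arrow enters a critical 2-cell. If $t$ is a 2-cell and $(e,t)\in W$, the only arrow entering $t$ comes from $e$, and the only arrow entering $e$ comes from its other side. Both claims follow since $H_W$ is finite and acyclic.
\end{proof}

\subsection{Pseudo-Morse functions and their filtrations}\label{sec:filtration}

\begin{definition*}[pseudo-Morse function, consistent order~\cite{BLW}]
A function $f:K\to\RR$ is \emph{consistent} with a gradient vector field $V$ if $f(x)\geq f(y)$ for every arrow $x\to y$ of $H_V$. It is then called a \emph{pseudo-Morse function}. A total order $\prec$ on $K$ is \emph{consistent} with $(f,V)$ if $y\prec x$ whenever $f(y)<f(x)$ or $x\to y$ is an arrow of $H_V$.
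\end{definition*}

The critical points of $f$ are the critical cells of the chosen field $V$. If the inequality $f(x)\geq f(y)$ is strict on all arrows from a cell to a facet, then $f$ is a \emph{discrete Morse function} and determines $V$. A consistent order always exists: sort the cells by $f$ and break ties by a topological sorting of $H_V$.

The \emph{order subcomplex} $\complex(\rho)$ is the smallest subcomplex containing all cells $\preceq\rho$. We write $\complex(\rho_-)$ for the smallest subcomplex containing all cells $\prec\rho$. The set of cells of $\complex(\rho)$ is
\[
\{x: x\preceq\rho\}\ \cup\ \{\alpha: (\alpha,\beta)\in V\text{ for some }\beta\preceq\rho\}.
\]
Indeed, this set is closed under taking facets. A facet of $x$ either precedes $x$ or is matched with $x$ in $V$, and a facet of $\alpha$ is also a facet of another facet $\alpha'\prec\beta$ of $\beta$.

Now list the cells in the order $\prec$, and for each $(\alpha,\beta)\in V$ move $\alpha$ directly in front of $\beta$. The resulting \emph{cellwise filtration} builds $\complex$ one cell at a time and passes through all order subcomplexes. Each step from one order subcomplex to the next larger one adds either a critical cell or a pair of $V$. The latter is an elementary expansion and does not change the homology.

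\section{Persistence pairs and their basins}\label{sec:persistence}

\paragraph{Convention and Notation}
We fix a pseudo-Morse function $f$ on a combinatorial surface $\complex$, a gradient vector field $V$ consistent with $f$, a total order $\prec$ consistent with $(f,V)$, and a number $\delta\geq0$. Homology has coefficients in a field, which is arbitrary if $\complex$ is orientable and has characteristic~2 otherwise. Without this convention the theorem is false; see Section~\ref{sec:coefficients}.

\subsection{The elder rule and duality}

A class in $H_*(\complex(\sigma))$ is \emph{born at} $\sigma$ if it does not come from $H_*(\complex(\sigma_-))$. If $\tau$ is the first cell for which the image of this class in $H_*(\complex(\tau))$ does come from $H_*(\complex(\sigma_-))$, then $(\sigma,\tau)$ is a \emph{persistence pair}~\cite{ELZ}. The persistence pairs are disjoint pairs of critical cells, of dimensions $(0,1)$ or $(1,2)$. The \emph{persistence} of a pair, and of its two cells, is $f(\tau)-f(\sigma)$, and the pair is \emph{short} if this number is at most $2\delta$. The remaining $\dim H_*(\complex)$ critical cells have infinite persistence.

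The pairs of the cellwise filtration are these persistence pairs together with the pairs of $V$. They are described by two standard facts, valid for any filtration that adds one cell at a time.

\begin{proposition*}[Elder rule~\cite{ELZ,EH}]
An edge is paired with a vertex if and only if its insertion joins two components. Its partner is then the younger of the oldest vertices of these two components. In particular, at every stage, all vertices of a component except the oldest are paired with edges that are already present.
\end{proposition*}

The \emph{dual graph} of a closed surface has the 2-cells as its vertices, and each edge of $\complex$ joins its two sides.

\begin{proposition*}[Duality~\cite{Attali}, {\cite[Theorem~3.3]{Bleile}}]
On a closed surface, an edge and a 2-cell are paired if and only if they are paired in the dual graph, filtered in the opposite order.
\end{proposition*}

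This holds for all the coefficients we allow. The pairing is determined by the ranks of the lower left submatrices of the boundary matrix~\cite{CEM}, in a way that is unaffected by transposing the matrix and reversing the order. In characteristic~2, or with coherently oriented 2-cells, the transpose of $\partial_2$ is the boundary matrix of the dual graph.

\subsection{Basins and cancellations}\label{sec:cancel}

In this subsection $\complex$ is closed.

\begin{definition*}[basin]
The \emph{basin} of a persistence pair $(\sigma,\tau)$ of dimensions $(0,1)$ consists of the cells $\prec\tau$ in the component of $\complex(\tau_-)$ that contains $\sigma$. The basin of a persistence pair $(\sigma,\tau)$ of dimensions $(1,2)$ is the component of $\tau$, under adjacency, in the set of edges and 2-cells $\succ\sigma$.
\end{definition*}

The next lemma restates the elder rule in terms of basins.

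\begin{lemma}\label{lem:basin}
Let $B$ be the basin of $(\sigma,\tau)$. In dimensions $(0,1)$:
\begin{compactitem}
\item[(a)] $\sigma\preceq x\prec\tau$ for all $x\in B$;
\item[(b)] every cell $\prec\tau$ adjacent to a cell of $B$ is in $B$;
\item[(c)] exactly one vertex of $\tau$ is in $B$;
\item[(d)] every critical vertex $\sigma'\neq\sigma$ in $B$ lies in a persistence pair $(\sigma',\tau')$ with $\tau'\prec\tau$.
\end{compactitem}
In dimensions $(1,2)$:
\begin{compactitem}
\item[(a$^*$)] $\sigma\prec x\preceq\tau$ for all $x\in B$;
\item[(b$^*$)] every edge or 2-cell $\succ\sigma$ adjacent to a cell of $B$ is in $B$;
\item[(c$^*$)] exactly one side of $\sigma$ is in $B$;
\item[(d$^*$)] every critical 2-cell $\tau'\neq\tau$ in $B$ lies in a persistence pair $(\sigma',\tau')$ with $\sigma'\succ\sigma$.
\end{compactitem}
\end{lemma}

\begin{proof}
Properties (b) and (b$^*$) are immediate from the definition. In dimensions $(0,1)$, both vertices of the critical edge $\tau$ precede $\tau$, so the elder rule gives (c) and (d). It also says that $\sigma$ is the oldest vertex of its component of $\complex(\tau_-)$. This component therefore misses $\complex(\sigma_-)$, which gives (a).

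In dimensions $(1,2)$, the dual graph just before the insertion of $\sigma$ consists of the 2-cells and edges outside $\complex(\sigma)$. These are the 2-cells $\succ\sigma$ and the edges $\succ\sigma$ with both sides $\succ\sigma$. Hence the component of $\tau$ in this graph has the same 2-cells as $B$. The elder rule in the dual graph gives (c$^*$) and (d$^*$), and shows that $\tau$ is the last 2-cell of $B$. Every edge of $B$ precedes a side with which it is not matched in $V$, and that side is in $B$. This gives (a$^*$).
\end{proof}

\begin{lemma}\label{lem:cancel}
There is a gradient vector field $V_\delta$ whose critical cells are the critical cells of $V$ of persistence $>2\delta$, with the following property. If an arrow of $H_{V_\delta}$ is not an arrow of $H_V$, then its two ends lie in $B\cup\{\sigma,\tau\}$, where $B$ is the basin of a short pair $(\sigma,\tau)$ of the same two dimensions.
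\end{lemma}

\begin{proof}
Starting from $V$, we cancel each short pair $(\sigma,\tau)$ by reversing a path in $B\cup\{\sigma,\tau\}$. Persistence pairs and basins always refer to the original data.

First take the short pairs of dimensions $(0,1)$, in increasing order of $\tau$. When we reach $(\sigma,\tau)$, the arrows reversed so far join cells $\prec\tau$, and every other arrow points to an earlier cell. So a path that starts at a cell $\prec\tau$ contains only cells $\prec\tau$, and by (b) it lies either inside $B$ or outside $B$. Consider the maximal paths from the two vertices of $\tau$, given by Lemma~\ref{lem:paths}(i). By (c), one lies outside $B$ and thus avoids $\sigma$. The other ends at a vertex $\sigma'\in B$ that is still critical. If $\sigma'\neq\sigma$, then (a) and (d) give a persistence pair $(\sigma',\tau')$ with $\sigma\prec\sigma'\prec\tau'\prec\tau$. That pair is short and has been canceled already, a contradiction. Hence there is exactly one path from $\tau$ to $\sigma$, and it lies in $B\cup\{\tau\}$. We reverse it by Theorem~\ref{thm:forman}.

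So far no dual arrow has changed, and the cells of all pairs of dimensions $(1,2)$ are still critical. Take the short ones in decreasing order of $\sigma$. When we reach $(\sigma,\tau)$, the dual arrows reversed so far join cells $\succ\sigma$, so the maximal paths into the two sides of $\sigma$, given by Lemma~\ref{lem:paths}(ii), contain only edges and 2-cells $\succ\sigma$. By (b$^*$) and (c$^*$), one lies outside $B$ and the other inside $B$. By (a$^*$) and (d$^*$), the latter starts at $\tau$, as before. Theorem~\ref{thm:forman} applies again.
\end{proof}

\section{Function simplification}\label{sec:simplification}

We now state the main result in full.

\begin{theorem}[Bauer, Lange, and Wardetzky~\cite{BLW}]\label{thm:main}
Let $f$ be a pseudo-Morse function on a combinatorial surface, with consistent gradient vector field $V$ and consistent order $\prec$, and let $\delta\geq0$. Then there are a gradient vector field $V_\delta$ and a function $f_\delta$ consistent with $V_\delta$ such that $\|f_\delta-f\|_\infty\leq\delta$ and the critical cells of $V_\delta$ are exactly the critical cells of $V$ of persistence $>2\delta$.

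In particular, $f_\delta$ is a \emph{perfect $\delta$-simplification}: it has as many persistence pairs as $f$ has pairs of persistence $>2\delta$.
\end{theorem}

The version for non-degenerate functions, also from~\cite{BLW}, follows by perturbation.

\begin{corollary}\label{cor:morse}
Let $f$ be a discrete Morse function on a combinatorial surface and let $\delta>0$. Then some discrete Morse function $g$ with $\|g-f\|_\infty<\delta$ has as its critical cells exactly the critical cells of $f$ of persistence $\geq2\delta$.
\end{corollary}

Both proofs are given in Section~\ref{sec:function}.

\subsection{Bounding the ascent}\label{sec:ascent}

\begin{lemma}\label{lem:ascent}
Let $\complex$ be closed and let $V_\delta$ be the field of Lemma~\ref{lem:cancel}. Every path $x_0\to\dots\to x_k$ in $H_{V_\delta}$ satisfies $f(x_k)-f(x_0)\leq2\delta$.
\end{lemma}

\begin{proof}
Take a counterexample with $k$ minimal. Then $k\geq1$ and
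\[
f(x_0)<f(x_i)<f(x_k)\qquad\text{for }0<i<k,
\]
since otherwise the part of the path before or after $x_i$ would be a shorter counterexample. So $f$ increases strictly along the first and the last arrow. Neither is an arrow of $H_V$, and Lemma~\ref{lem:cancel} applies to both.

Suppose that the last arrow is primal. Its ends lie in $B\cup\{\tau\}$ for the basin $B$ of a short pair $(\sigma,\tau)$ of dimensions $(0,1)$. For all $i<k$ we have $x_i\prec x_k\preceq\tau$. Hence $x_{k-1}\in B$, and applying (b) backward along the path gives $x_0\in B$.

Suppose that the last arrow is dual. One of its ends is a 2-cell, so all arrows of the path are dual by Lemma~\ref{lem:paths}(ii). The ends of the first arrow thus lie in $B\cup\{\sigma\}$ for the basin $B$ of a short pair $(\sigma,\tau)$ of dimensions $(1,2)$. For all $i>0$ we have $x_i\succ x_0\succeq\sigma$. Hence $x_1\in B$, and applying (b$^*$) forward along the path gives $x_k\in B$.

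In both cases $\sigma\preceq x_0\prec x_k\preceq\tau$, by (a) or (a$^*$). Therefore $f(x_k)-f(x_0)\leq f(\tau)-f(\sigma)\leq2\delta$, a contradiction.
\end{proof}

\subsection{Defining the function}\label{sec:function}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $\complex$ is closed. Take $V_\delta$ from Lemma~\ref{lem:cancel} and set
\[
f_\delta(x)=\max\{f(y):\text{there is a path from $x$ to $y$ in }H_{V_\delta}\}-\delta .
\]
If $x\to x'$ is an arrow, every cell reachable from $x'$ is reachable from $x$, so $f_\delta(x)\geq f_\delta(x')$. Thus $f_\delta$ is consistent with $V_\delta$. The choice $y=x$ gives $f_\delta(x)\geq f(x)-\delta$, and Lemma~\ref{lem:ascent} gives $f_\delta(x)\leq f(x)+\delta$.

If $\complex$ has boundary, we use the usual device of attaching a 2-cell to each boundary circle. Declare the new cells critical, give them a value greater than $\max f+2\delta$, and put them last in the order. The old persistence pairs are unchanged, and any new pair contains a new cell and so is not short. Apply the closed case. The new cells remain critical, so deleting them leaves the required field and function on $\complex$.

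Finally, for both $f$ and $f_\delta$ the number of critical cells is $\dim H_*(\complex)$ plus twice the number of persistence pairs. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:morse}]
Choose $0\leq\gamma<\delta$ such that no pair has persistence strictly between $2\gamma$ and $2\delta$, and let $f_\gamma$ and $V_\gamma$ be given by Theorem~\ref{thm:main}. The number $h(x)$ of cells reachable from $x$ in $H_{V_\gamma}$ decreases strictly along every arrow. So for $\epsilon>0$, the function $g=f_\gamma+\epsilon h$ is a discrete Morse function with gradient vector field $V_\gamma$. For small $\epsilon$ it satisfies $\|g-f\|_\infty<\delta$.
\end{proof}

\section{Discussion}

\subsection{The choice of coefficients}\label{sec:coefficients}

In~\cite{BLW}, persistence is defined over an arbitrary field. Characteristic~2 on non-orientable surfaces is implicit there in the use of duality, and this condition cannot be dropped.

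On the projective plane with rational coefficients, only one critical cell has persistence $>2\delta$ once $\delta$ is large. Yet every gradient vector field has at least three critical cells, since the homology modulo~2 has dimension three.

For an example with boundary, let $f$ be $0$ on the boundary of a M\"obius band and $1$ on all other cells, and let $\delta=0$. The inclusion of the boundary is an isomorphism in rational homology, so only two critical cells have positive persistence. Modulo~2, however, the class of the boundary circle dies. Every field consistent with $f$ therefore has a persistence pair modulo~2, and hence at least four critical cells.

\subsection{Extrema in higher dimensions}

Let $\complex$ be a finite regular CW decomposition of a closed manifold of dimension $d>2$. In all dual statements above, read $(d-1)$-cells and $d$-cells for edges and 2-cells. The proofs are unchanged: arrows that are neither primal nor dual are never reversed, so the last arrow in the proof of Lemma~\ref{lem:ascent} is still of one of these two kinds. All short pairs of dimensions $(0,1)$ and $(d-1,d)$ can thus be removed with error at most $\delta$. This recovers the simplification of local extrema stated in~\cite[Section~6.6]{BLW}. Removing the short pairs of all dimensions is not possible in general~\cite[Section~6.5]{BLW}.

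\begin{thebibliography}{99}

\bibitem{Attali}
D.~Attali, M.~Glisse, S.~Hornus, F.~Lazarus, and D.~Morozov.
Persistence-sensitive simplification of functions on surfaces in linear time.
Presented at TopoInVis, 2009. HAL: hal-02293165.

\bibitem{Thesis}
U.~Bauer.
\emph{Persistence in discrete Morse theory}.
PhD thesis, University of G\"ottingen, 2011.

\bibitem{BLW}
U.~Bauer, C.~Lange, and M.~Wardetzky.
Optimal topological simplification of discrete functions on surfaces.
\emph{Discrete Comput. Geom.}, 47(2):347--377, 2012.
Section numbers refer to arXiv:1001.1269.

\bibitem{Bleile}
B.~Bleile, A.~Garin, T.~Heiss, K.~Maggs, and V.~Robins.
The persistent homology of dual digital image constructions.
In \emph{Research in Computational Topology 2}. Springer, 2022. arXiv:2102.11397.

\bibitem{Chari}
M.~K. Chari.
On discrete Morse functions and combinatorial decompositions.
\emph{Discrete Math.}, 217:101--113, 2000.

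\bibitem{CEH}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer.
Stability of persistence diagrams.
\emph{Discrete Comput. Geom.}, 37(1):103--120, 2007.

\bibitem{CEM}
D.~Cohen-Steiner, H.~Edelsbrunner, and D.~Morozov.
Vines and vineyards by updating persistence in linear time.
In \emph{Proc. 22nd Symposium on Computational Geometry}, pages 119--126, 2006.

\bibitem{Kaji}
M.~de Jong van Lier, S.~E. Graiff Zurita, and S.~Kaji.
Topology-based filtering of graph signals via persistent homology.
arXiv:2408.14109.

\bibitem{DWW}
T.~K. Dey, J.~Wang, and Y.~Wang.
Graph reconstruction by discrete Morse theory.
In \emph{Proc. 34th Symposium on Computational Geometry}, 2018. arXiv:1803.05093.

\bibitem{EH}
H.~Edelsbrunner and J.~Harer.
\emph{Computational Topology: An Introduction}.
American Mathematical Society, 2010.

\bibitem{EHZ}
H.~Edelsbrunner, J.~Harer, and A.~Zomorodian.
Hierarchical Morse--Smale complexes for piecewise linear 2-manifolds.
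\emph{Discrete Comput. Geom.}, 30(1):87--107, 2003.

\bibitem{ELZ}
H.~Edelsbrunner, D.~Letscher, and A.~Zomorodian.
Topological persistence and simplification.
\emph{Discrete Comput. Geom.}, 28:511--533, 2002.

\bibitem{EMP}
H.~Edelsbrunner, D.~Morozov, and V.~Pascucci.
Persistence-sensitive simplification of functions on 2-manifolds.
In \emph{Proc. 22nd Symposium on Computational Geometry}, pages 127--134, 2006.

\bibitem{Forman}
R.~Forman.
Morse theory for cell complexes.
\emph{Adv. Math.}, 134(1):90--145, 1998.

\bibitem{Forbidden}
J.~Le\'skiewicz, B.~Furmanek, M.~Lipi\'nski, and D.~Morozov.
Topological simplification guided by forbidden regions.
In \emph{Proc. 42nd Symposium on Computational Geometry}, 2026. arXiv:2603.16416.

\bibitem{Ubhaya}
V.~A. Ubhaya.
Isotone optimization.~I.
\emph{J. Approx. Theory}, 12:146--159, 1974.

\end{thebibliography}

\end{document}
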